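\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sH}{\mathsf H}
\newcommand{\bt}{\mathbf t}
\newcommand{\bg}{\mathbf g}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tD}{\tilde D}
\newcommand{\ts}{{\tilde s}}
\newcommand{\tu}{\tilde u}
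\newcommand{\on}{\operatorname}

\title[Relative Givental cones under log crepant morphisms]{Relative Givental cones under\\ log crepant morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the genus zero Gromov--Witten theory of a simple normal crossings pair, defined by Tseng and You through root stacks. You identified the relative $H$-functions on the two sides of a toric wall-crossing and predicted a general birational invariance. For every log crepant morphism of projective pairs, we prove that pullback of $H$-functions identifies the Givental cone of the target with a linear section of the Givental cone of the source, and we describe the rest of the latter cone. No toric, nefness or complete intersection hypothesis is needed. We also give a flop of a boundary stratum across which no two $H$-functions agree.
\end{abstract}

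\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Let $X$ be a smooth projective variety or Deligne--Mumford stack, and let $D=D_1+\dots+D_n$ be a simple normal crossings divisor. Tseng and You \cite{TY20c} attached a Gromov--Witten theory to $(X,D)$ by taking roots of large order along the $D_i$. For smooth $D$ it is the relative theory with negative contact orders of \cite{FWY}. The theory has a quantum cohomology ring and a Givental cone. In contrast with logarithmic invariants \cite{AW}, its invariants change when a stratum of $D$ is blown up \cite{NR,BNR22}.

You \cite[Sections 1.1 and 1.5.1]{You} predicted that birational invariance is restored on the level of generating functions. The evidence is \cite[Theorem 1.1]{You}. It concerns toric stacks, or toric complete intersections, related by one wall-crossing, with boundary the toric divisors that take part in the wall-crossing. It says that the two hypergeometric $I$-functions have the same $H$-function. The proof compares two closed formulas, so it is confined to these targets and to the points of the cone that the formulas reach.

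In this paper we prove the prediction for all log crepant morphisms of projective pairs and all points of the cone. We also show that the identification of $H$-functions can fail for birational maps that are not morphisms.

\subsection{Set-up}

The state space of $(X,D)$ is $\fH_X=\bigoplus_s H^*(X_s)$. For a variety, $s$ runs over the contact orders in $\mathbb Z^n$ and $X_s=\bigcap_{s_i\ne0}D_i$. The Givental cone $\cL_X$ lies in the space $\cH_X$ of Laurent polynomials in $z$ with values in $\fH_X$. We define the \emph{$H$-function} of any element $f=(f_s)$ of $\cH_X$ by
\[
(\sH_Xf)_s=\prod_{i:\,s_i<0}(D_i-s_iz)\cdot f_s,
\]
and we put $\cC_X=\sH_X\cL_X$. This differs from the $H$-function of \cite{You} only by factors that commute with pullback (Remark \ref{rmk-H}).

A morphism of pairs $\pi:(\tX,\tD)\to(X,D)$ is called \emph{log crepant} if it restricts to an isomorphism $\tX\setminus\tD\to X\setminus D$ and
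\[
K_\tX+\tD=\pi^*(K_X+D).
\]
Examples are weighted blow-ups of strata and root constructions along the $D_i$. Write $\pi^*D_i=\sum_jb_{ij}\tD_j$. Then $\pi$ maps $\tX_\ts$ to $X_{b\ts}$, and we define
\[
\pi^*:\cH_X\to\cH_\tX,\qquad(\pi^*g)_\ts=\pi^*(g_{b\ts}).
\]
We use the Novikov variables of $X$ on both sides. This involves only finite sums and loses no invariant of $(\tX,\tD)$; see Section \ref{sec:pullback}.

\subsection{Results}

\subsubsection{Morphisms}

\begin{theorem}[=Theorem \ref{thm-main}]\label{thm-intro-main}
Let $\pi:(\tX,\tD)\to(X,D)$ be a log crepant morphism. Then $\pi^*$ is a symplectic embedding, and for $g\in\cH_X$ we have
\[
g\in\cC_X\iff\pi^*g\in\cC_\tX .
\]
\end{theorem}

All descendant insertions are allowed, including negative contact orders and classes on strata that do not come from $X$. No analytic continuation is involved. In particular, every $I$-function of $(X,D)$ gives an $I$-function of $(\tX,\tD)$ with the same $H$-function. Single invariants change because $\sH_\tX^{-1}\pi^*\sH_X$ does not respect the splitting into negative and non-negative powers of $z$.

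\begin{theorem}[=Theorem \ref{thm-qdm}]
After a mirror map, the relative quantum D-module of $(X,D)$ is an orthogonal direct summand of that of $(\tX,\tD)$. The differential of the mirror map is an injective homomorphism of big relative quantum cohomology rings.
\end{theorem}

The state space of $\tX$ is usually larger than that of $X$, so $\cC_\tX$ has further points. To describe them, recall that $\pi$ subdivides the cone complex of $(X,D)$. A \emph{piecewise polynomial family} $\bg$ assigns to each cone of the subdivision a polynomial family of points on the Givental cone of the corresponding stratum of $X$, compatibly along faces. Replacing the coordinate along the ray of $\tD_j$ by the operator $\tu_j=\tD_j-\ts_jz$ gives an element $\bg(\tu)$ of $\cH_\tX$ (Definition \ref{def-family}). Constant families give the pullbacks.

\begin{theorem}[=Theorem \ref{thm-all}]\label{thm-intro-all}
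The points of $\cC_\tX$ are exactly the elements $\bg(\tu)$, where $\bg$ is a piecewise polynomial family.
\end{theorem}

\subsubsection{Birational maps}

Now consider two log crepant morphisms $\pi_\pm:(\tX,\tD)\to(X_\pm,D_\pm)$. For projective targets, the wall-crossings of \cite[Theorem 1.1]{You} are of this form. The theorems above imply that the genus zero theories of $(X_+,D_+)$ and $(X_-,D_-)$ determine each other (Corollary \ref{cor-maps}). In our notation, You's identification reads $\pi_+^*g_+=\pi_-^*g_-$, where $g_\pm$ are the $H$-functions of the two $I$-functions. For flops, this stronger relation does not extend beyond his setting.

\begin{theorem}[=Theorem \ref{thm-flop}]
There are pairs $(X_\pm,D_\pm)$ of dimension three, related by the flop of a boundary stratum, such that $\pi_-^*g$ lies outside the image of $\pi_+^*$ for every point $g$ of $\cC_{X_-}$ over the Novikov ring. Hence no choice of $I$-functions identifies the $H$-functions.
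\end{theorem}

\subsection{Connection to other works}

\subsubsection{Logarithmic Gromov--Witten theory}
Birational invariance is known for logarithmic invariants \cite{AW} and for several versions with negative contact orders \cite{Joh22,Joh26,HHS}. Battistella, Nabijou and Ranganathan \cite{BNR22,BNR24} proved that a given genus zero root stack invariant becomes equal to the logarithmic one on all sufficiently fine blow-ups. Our results concern a fixed morphism and all invariants at once, and they account for the change that occurs before this stabilization.

\subsubsection{Blow-ups}
Iritani \cite{Iri} decomposed the absolute quantum D-module of a blow-up by studying the equivariant theory of a degeneration to the normal cone. His decomposition uses asymptotic expansions in the exceptional Novikov variable. For log crepant morphisms that variable can be set to $1$, and the comparison is a pullback.

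\subsubsection{Localization}
We degenerate $X$ to the normal cones of all the $D_i$ at once, and then modify the horizontal boundary. The general fiber becomes $\tX$, while the torus fixed loci are gerbes over strata of $X$. We characterize the equivariant cone of the total space by the method of Givental and Brown \cite{Bro}, in its orbifold form \cite{CCIT15,JTY}. Localization on a degeneration to the normal cone was used for quantum Lefschetz theorems in \cite{FL}, and master spaces with roots appear in \cite{Wan}. Lemma \ref{lem-subst} adapts an argument of \cite{CG,CCIT09,Giv16,IK}. What is special to large roots is that the recursion has one term for each edge. For $H$-functions it becomes a congruence, which every pullback satisfies.

\subsection{Future directions}

We treat only genus zero and projective targets. We also do not treat log-K-equivalent pairs that have no common log crepant model, such as those related by the flop of a curve inside a smooth boundary divisor. Analytic continuation should be needed there.

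\section{Relative quantum cohomology}

\subsection{Pairs and strata}

A \emph{pair} $(X,D)$ consists of a smooth connected proper Deligne--Mumford quotient stack $X$ over $\CC$, with projective coarse space, and a simple normal crossings divisor with smooth irreducible components $D_1,\dots,D_n$. A \emph{stratum} is $X$ itself or a connected component of an intersection of some of the $D_i$. For a stratum $Z$, put $I(Z)=\{i:Z\subset D_i\}$.

For $s\in\QQ^n$, let $Z_s$ be the locus of points $(x,\gamma)$ of the inertia stack of $Z$ such that
\begin{itemize}
\item $x\in D_i$ whenever $s_i\neq0$;
\item $\gamma$ acts on $\cO(D_i)_x$ by $\exp(2\pi\sqrt{-1}s_i)$ for all $i$.
\end{itemize}
The state space is $\fH_Z=\bigoplus_sH^*(Z_s,\CC)$. We call its summands \emph{sectors}. Inversion identifies $Z_s$ with $Z_{-s}$, and integration over $Z_s$ gives a pairing $(-,-)$ between the sectors $s$ and $-s$. Odd classes are handled by the usual sign rule, with supercommutative coefficients.

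\subsection{Gromov--Witten theory of root stacks}

Let $Z^{\vec r}$ be obtained from $Z$ by taking the $r_i$-th root along $D_i\cap Z$ for each $i\notin I(Z)$. For large $\vec r$, the coarse space of $Z_s$ is the coarse space of a union of components of the inertia stack of $Z^{\vec r}$. On these components the root of $\cO(D_i)$ has age $s_i/r_i$ modulo $1$. Take classes $\alpha_a\in H^*(Z_{s^a})$ for $1\le a\le N$. If
\begin{equation}\label{conservation}
\sum_as^a_i=D_i\cdot\beta\qquad\text{for }i=1,\dots,n,
\end{equation}
we put, for $\vec r$ large,
\begin{equation}\label{invariants}
\Big\langle\prod_a\alpha_a\psi^{m_a}\Big\rangle^Z_\beta
=\prod_{i\notin I(Z)}r_i^{\#\{a:\,s^a_i<0\}}\cdot
\Big\langle\prod_a\alpha_a\psi^{m_a}\Big\rangle^{Z^{\vec r}}_{0,N,\beta}.
\end{equation}
If \eqref{conservation} fails, the invariant is zero. Orbifold invariants are normalized as in \cite{CCIT09}, and $\psi$ is the cotangent class of the coarse curve. The right side is independent of large $\vec r$ by \cite[Theorems 8, 9 and Corollary 16]{TY20c}; see also Remark \ref{rmk-roots}.

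For $Z=X$ this is the theory of \cite{TY20c}. For other strata it is the theory of the pair $(Z,\partial Z)$, where $\partial Z=\sum_{i\notin I(Z)}D_i\cap Z$, with extra labels $s_i$ for $i\in I(Z)$.

\subsection{Givental formalism}\label{sec:givental}

We work over a $\CC$-algebra $R$ with a nilpotent ideal $\fm$. We fix a multiplicative map $\beta\mapsto Q^\beta\in R$ on the effective classes in $H_2(X,\QQ)$, such that $Q^\beta\in\fm$ for $\beta\ne0$ and $Q^\beta=0$ for almost all $\beta$. Statements over the Novikov ring, with any formal parameters, follow by passing to the limit. Put
\[
\cH_Z=\fH_Z\otimes R[z,z^{-1}],\qquad\Omega(f,f')=\on{Res}_{z=0}(f(-z),f'(z))\,dz,
\]
and write $[f]_+$ for the polynomial part of $f$. For $\bt\in\fH_Z\otimes\fm[z]$, put
\begin{equation}\label{J}
J_Z(\bt)=z+\bt(z)+\sum_{\beta,N,a}\frac{Q^\beta}{N!}
\Big\langle\bt(-\psi)^N,\frac{\phi_a}{z-\psi}\Big\rangle^Z_\beta\,\phi^a,
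\end{equation}
where $\{\phi_a\}$ and $\{\phi^a\}$ are dual bases. The sum is finite. The cone $\cL_Z$ is the set of these elements. Among the $f\equiv z\pmod\fm$, it is cut out by the equation
\begin{equation}\label{equation}
\mathcal E(f):=f-J_Z([f]_+-z)=0 .
\end{equation}
The same definitions apply when $\bt$ is a power series in $z$ supported in finitely many sectors. This version occurs in Section \ref{sec:vertex}.

Let $u_i$ be the operator that multiplies the sector $s$ by $D_i-s_iz$. Let $T_f$ be the tangent space to $\cL_Z$ at $f$. For $t\in\fH_Z\otimes\fm$, let $S_t$ be the differential of $t\mapsto J_Z(t)$, extended linearly in $z$. We use the following standard facts.
\begin{itemize}
\item[(G1)] We have $T_f=S_t(\fH_Z\otimes R[z])$ for some $t=t(f)$. The operator $S_t$ is invertible and preserves $(f(-z),f'(z))$. It satisfies $z\partial_\alpha S_t=S_t\circ(\alpha\star_t)$, where $\star_t$ is the relative quantum product.
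\item[(G2)] We have $f\in zT_f$. For $v\in\fm T_f$, the element $f+zv$ lies on $\cL_Z$ and has the same tangent space. Also $e^{a/z}\cL_Z=\cL_Z$ for $a\in\fm$.
\item[(G3)] We have $u_if\in zT_f$.
\end{itemize}
They reduce to facts about the ordinary cone \cite{Giv04}, \cite[Appendix B]{CCIT09} as follows. Multiply the sector $s$ by a monomial $x^s$ and by the factors $r_i$ of \eqref{invariants}. For $f$ supported in a given finite set of sectors and $\vec r$ large, $f$ lies on $\cL_Z$ if and only if the result $f(x)$ lies on the ordinary cone of $Z^{\vec r}$ with Novikov variables $Q^\beta x^{-D\cdot\beta}$. This gives (G1) and (G2). By the divisor equation, $x^{-D/z}f(x)$ lies on a cone that does not depend on $x$. Differentiating in $x_i$ gives (G3).

\begin{lemma}\label{lem-subst}
Let $f(y)$ be a point of $\cL_Z$ over $R[y_1,\dots,y_m]$, and let $\ell_1,\dots,\ell_m$ be complex linear combinations of the $u_i$. Then $f(y+\ell)$ lies on $\cL_Z$. In particular, $\exp(G(u,z)/z)$ preserves $\cL_Z$ for every polynomial $G$ with coefficients in $\fm$.
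\end{lemma}

\begin{proof}
First, $u_iT_f\subset T_f$. Indeed, for $v\in T_f$ the point $f+\varepsilon zv$ over $R[\varepsilon]/(\varepsilon^2)$ has the same tangent space as $f$, and we apply (G3) to it.

Put $f_\theta=f(y+\theta\ell)$. It is a polynomial in $\theta$, and $\partial_\theta f_\theta=\sum_a\ell_a\partial_{y_a}f_\theta$. Suppose that $\mathcal E(f_\theta)\equiv0$ modulo $\theta^\nu$, which is true for $\nu=1$. Modulo $\theta^\nu$, the vectors $\partial_{y_a}f_\theta$ are tangent to the cone, hence so is $\partial_\theta f_\theta$. Thus $\partial_\theta\mathcal E(f_\theta)\equiv0$ modulo $\theta^\nu$, and $\mathcal E(f_\theta)\equiv0$ modulo $\theta^{\nu+1}$. Therefore $\mathcal E(f_1)=0$.

For the last assertion, apply this to $\exp(G(y,z)/z)f$, which lies on the cone by (G2).
\end{proof}

\subsection{The $H$-functions}

Let $\sH_Z$ be the automorphism of $\cH_Z$ that multiplies the sector $s$ by the product of the $u_i$ with $i\notin I(Z)$ and $s_i<0$. Put
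\[
\cC_Z=\sH_Z\cL_Z,\qquad T^0_Z=\sH_Z(\fH_Z[z]).
\]
Since $\sH_Z$ commutes with the $u_i$, Lemma \ref{lem-subst} holds for $\cC_Z$. For $Z'\subset Z$, restriction of cohomology classes maps $T^0_Z$ into $T^0_{Z'}$.

Several proofs below go by induction on the powers of $\fm$. Suppose that $\fm^{\nu+1}=0$, with $\nu\geq1$. Every point of $\cC_Z$ over $R/\fm^\nu$ lifts to $R$, because $\bt$ lifts. For $g\in\cC_Z$ and $\delta\in\fm^\nu\cH_Z$, formula \eqref{J} gives
\begin{equation}\label{lifting}
g+\delta\in\cC_Z\iff\delta\in\fm^\nu\otimes T^0_Z .
\end{equation}

We transport the pairing and the symplectic form by $\sH_X$. For $g=\sH_Xf$ and $g'=\sH_Xf'$, the pairing becomes
\begin{equation}\label{pairing}
[g,g']:=(f(-z),f'(z))=\sum_s\int_{X_s}\frac{g_{-s}(-z)\,g'_s(z)}{\prod_{s_i\ne0}u_i}.
\end{equation}

\begin{remark}\label{rmk-H}
To obtain the $H$-function of \cite[Section 5.2]{You}, one also divides by the $\hat\Gamma$-class of $T_X(-\log D)$ and by $z^{c_1(T_X(-\log D))}$, applies the inversion, and rescales by degree. All of these operations commute with $\pi^*$, because the logarithmic tangent bundle pulls back under a log crepant morphism.
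\end{remark}

\section{Toroidal birational transformations}

\subsection{Subdivisions}\label{sec:subdivisions}

The cone complex $\Sigma$ of $(X,D)$ has one cone $\sigma_Z=\mathbb R_{\ge0}^{I(Z)}$ for each stratum $Z$. Let $\tilde\Sigma$ be a simplicial subdivision of $\Sigma$, with a nonzero lattice point $b_j=(b_{ij})_i$ chosen on each ray. Near the interior of $Z$, the divisors $D_i$ define a smooth morphism to $[\mathbb A^{I(Z)}/\mathbb G_m^{I(Z)}]$. The subdivision of $\sigma_Z$ is a stacky fan, so it gives a toric modification of $\mathbb A^{I(Z)}$. The pullbacks of these modifications glue to a proper birational morphism $X(\tilde\Sigma)\to X$ from a smooth Deligne--Mumford stack.

Locally, a point of $X(\tilde\Sigma)$ over $x\in X$ consists of lines $L_j$, vectors $\xi_j\in L_j$, and isomorphisms $\bigotimes_jL_j^{b_{ij}}\cong\cO(D_i)_x$ that send $\prod_j\xi_j^{b_{ij}}$ to the canonical section. The rays with $\xi_j=0$ must span a cone of $\tilde\Sigma$.

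\begin{lemma}
Every log crepant morphism $\pi:(\tX,\tD)\to(X,D)$ is of the form $X(\tilde\Sigma)\to X$. There is a $\pi$-ample divisor $A=\sum_ja_j\tD_j$.
\end{lemma}

\begin{proof}
The logarithmic Jacobian of $\pi$ is a nonzero section of a numerically trivial line bundle, so it vanishes nowhere. Hence the two pairs have the same log discrepancies. The divisorial valuations of log discrepancy zero of a simple normal crossings pair are the monomial ones, which correspond to the nonzero rational points of its cone complex. So the cone complex $\tilde\Sigma$ of $(\tX,\tD)$ maps to $\Sigma$ bijectively on rational points, and it is a subdivision.

The divisors $\tD_j$ define a proper morphism $\tX\to X(\tilde\Sigma)$. It is crepant, hence \'etale. It is an isomorphism over a dense open set, hence an isomorphism. Finally, if $L$ is ample on $\tX$, then $A=L-\pi^*\pi_*L$ is $\pi$-ample and supported on $\tD$.
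\end{proof}

From now on we fix $\pi$ and $A$, and we put $A(\ts)=\sum_ja_j\ts_j$. For a cone $\tau$ of $\tilde\Sigma$, we write $\tilde Z_\tau$ for the corresponding stratum of $\tX$ and $Z_\tau$ for its image in $X$. We write $j\in\tau$ if $b_j$ spans a ray of $\tau$. The description of points above gives
\begin{equation}\label{sectors}
\tX_\ts=X_{b\ts}\times_X\bigcap_{\ts_j\ne0}\tD_j .
\end{equation}
The rays of a cone are linearly independent. Hence, for each $s$, there are only finitely many $\ts$ with $b\ts=s$ and $\tX_\ts\ne\emptyset$.

\subsection{Pullback}\label{sec:pullback}

For a curve class $\tilde\beta$ on $\tX$, put $Q^{\tilde\beta}=Q^{\pi_*\tilde\beta}$. The sum defining $J_\tX(\bt)$ is still finite. Indeed, there are finitely many possibilities for $\pi_*\tilde\beta$ and for the contact orders at the first $N$ markings. By \eqref{conservation} the same is true for the image under $b$ of the last contact order, hence for that contact order itself. This bounds $A\cdot\tilde\beta$. The same argument shows that $J_\tX(0)\equiv z\pmod\fm$. No invariant is lost, since $\pi_*\tilde\beta$ and the numbers $\tD_j\cdot\tilde\beta$ determine $\tilde\beta$.

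Property (G1) comes from identities that hold for each curve class separately, so it remains true. So does \eqref{lifting}, where $T^0_\tX$ now denotes the tangent space to $\cC_\tX$ at $z$ for $R=\CC$. This space is isotropic. It involves the invariants of the curves contracted by $\pi$.

\begin{lemma}\label{lem-isometry}
We have $[\pi^*g,\pi^*g']=[g,g']$.
\end{lemma}

\begin{proof}
Fix $s$, and let $\mathcal N$ be the total space of $\bigoplus_{s_i\ne0}\cO(D_i)$ over $X_s$. Its coordinate hyperplanes and the preimages of the $D_i$ with $s_i=0$ form a simple normal crossings divisor. So $\tilde\Sigma$ defines a proper birational morphism $\tilde{\mathcal N}\to\mathcal N$. Let a finite cover of $\CC^*$ act on the fibers of $\mathcal N$ with weights $-s_iz$.

A stratum of $\tilde{\mathcal N}$ is fixed exactly when $s$ lies in the linear span of its cone. By \eqref{sectors}, the fixed locus is the disjoint union of the $\tX_\ts$ with $b\ts=s$. The normal bundle of $\tX_\ts$ has equivariant Euler class $\prod_{\ts_j\ne0}\tu_j$. The class $1$ pushes forward to $1$, so localization gives
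\[
\sum_{b\ts=s}\pi_*\frac1{\prod_{\ts_j\ne0}\tu_j}=\frac1{\prod_{s_i\ne0}u_i}.
\]
Now apply \eqref{pairing} and the projection formula.
\end{proof}

\subsection{Piecewise polynomial families}

For a cone $\tau$ we define $\iota_\tau:\cH_{Z_\tau}\to\cH_\tX$. To obtain $(\iota_\tau g)_\ts$, pull $g_{b\ts}$ back to $(\tilde Z_\tau)_\ts$, push it forward to $\tX_\ts$, and multiply by the product of the $\tu_j$ with $j\in\tau$ and $\ts_j\ne0$. For the zero cone, $\iota_0=\pi^*$.

\begin{definition}\label{def-family}
A \emph{piecewise polynomial family} is a collection $\bg=(g_\tau)_{\tau\in\tilde\Sigma}$, where $g_\tau$ is a point of $\cC_{Z_\tau}$ over $R[y_j:j\in\tau]$, such that for every face $\rho\subset\tau$,
\[
g_\tau|_{\{y_j=0,\ j\notin\rho\}}=g_\rho|_{Z_\tau}.
\]
There are then unique elements $g^\circ_\rho\in\cH_{Z_\rho}[y_j:j\in\rho]$ with
\begin{equation}\label{expansion}
g_\tau=\sum_{\rho\subset\tau}g_\rho^\circ|_{Z_\tau}\cdot\prod_{j\in\rho}y_j .
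\end{equation}
We define
\[
\bg(\tu)=\sum_{\rho\in\tilde\Sigma}(\iota_\rho\,g^\circ_\rho)\big|_{y_j=\tu_j}\ \in\cH_\tX .
\]
\end{definition}

\begin{lemma}\label{lem-span}
The elements $[\sH_\tX^{-1}\iota_\rho\delta]_+$, with $\rho\in\tilde\Sigma$ and $\delta\in T^0_{Z_\rho}$, span $\fH_\tX[z]$.
\end{lemma}

\begin{proof}
Fix $\ts$ and put $s=b\ts$. Let $\tau$ be a cone containing the support of $\ts$, and let $\gamma\in H^*((Z_\tau)_s)$. Pull $\gamma$ back to $(\tilde Z_\tau)_\ts$ and push it forward to a class $\alpha$ on $\tX_\ts$. We claim that these classes span $H^*(\tX_\ts)$.

The interiors of the $(\tilde Z_\tau)_\ts$ stratify $\tX_\ts$. By \eqref{sectors}, each is a torus torsor over the interior of $(Z_\tau)_s$, up to finite groups. So the lowest weight part $\bigoplus_aW_aH^a$ of its cohomology is pulled back from $(Z_\tau)_s$. The localization sequence is right exact on the lowest weight part of Borel--Moore homology, and $\tX_\ts$ has pure cohomology. The claim follows by induction on the strata.

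Fix such $\tau,\gamma,\alpha$, and let $\rho$ be the face of $\tau$ spanned by the rays with $\ts_j\le0$. For $i\notin I(Z_\rho)$ we have
\[
s_i=\sum_{j\in\tau,\ j\notin\rho}b_{ij}\ts_j\ge0,
\]
with strict inequality exactly when $i\in I(Z_\tau)$. Hence $(Z_\tau)_s$ is open and closed in $(Z_\rho)_s$, and $\delta=z^m\gamma$ lies in $T^0_{Z_\rho}$ for all $m\ge0$. The component of $\sH_\tX^{-1}\iota_\rho\delta$ in the sector $\ts$ is $z^m\alpha$.

Suppose that the component in another sector $\ts'$ is nonzero. Then $b\ts'=s$, and $\rho$ together with the support of $\ts'$ spans a cone $\tau'$ with $Z_{\tau'}\subset Z_\tau$. Since $A$ is $\pi$-ample, there is a linear function $\ell$ with $a_j\ge\ell(b_j)$ for all rays in $\sigma_{Z_{\tau'}}$, with equality exactly for $j\in\tau'$. Thus
\[
A(\ts)-A(\ts')=\sum_{j\in\tau,\ j\notin\rho}\ts_j\,(a_j-\ell(b_j))\ge0 .
\]
Equality would put the support of $\ts$ in $\tau'$ and force $\ts=\ts'$. So $A(\ts')<A(\ts)$. The lemma follows by induction on $A(\ts)$ among the finitely many sectors over $s$.
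\end{proof}

\section{Degeneration to the normal cones}

\subsection{The total space}

Let $W_i$ be the blow-up of $X\times\mathbb A^1$ along $D_i\times\{0\}$. Let $P_i$ be the exceptional divisor, and let $Y_i$ and $D_i'$ be the strict transforms of $X\times\{0\}$ and $D_i\times\mathbb A^1$. Put
\[
W=W_1\times_X\dots\times_XW_n .
\]
The cone complex of $(W,\sum_iD_i')$ is $\Sigma$. So $\tilde\Sigma$ defines a modification $V\to W$, with a divisor $\tD_j'$ for each ray. The stack $V$ is smooth, and its coarse space is projective over $\mathbb A^n$. The torus $\TT=(\CC^*)^n$ acts on it. Over $\TT\subset\mathbb A^n$ it is $\tX\times\TT$. Let $p:V\to X$ be the projection.

We give $V$ the simple normal crossings boundary $\sum_kB_k$ formed by all the $Y_i$, $P_i$ and $\tD_j'$. We use only contact orders $c=(c_k)$ with $c_{Y_i}+c_{P_i}=0$ for all $i$. This is compatible with \eqref{conservation}, because $Y_i+P_i$ has degree zero on every complete curve. Put
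\[
s(c)_i=c_{P_i}+\sum_jb_{ij}c_j,\qquad\fH_V=\bigoplus_cH^*_\TT(V_c).
\]
Here the index $j$ stands for the divisor $\tD'_j$. The projection $p$ maps $V_c$ to $X_{s(c)}$. Let $v_k$ be multiplication by $B_k-c_kz$ on the sector $c$, and let $\sH_V$ be multiplication by $\prod_{c_k<0}v_k$. If $\lambda_i$ is the equivariant class of the $i$-th coordinate hyperplane of $\mathbb A^n$, then
\begin{equation}\label{relations}
v_{Y_i}+v_{P_i}=\lambda_i,\qquad v_{P_i}+\sum_jb_{ij}v_j=u_i .
\end{equation}

For $\bt\in\fH_V\otimes\fm[z]$, define $J_V(\bt)$ by \eqref{invariants} and \eqref{J}, using equivariant pushforward along the last evaluation map, which is proper. It is a Laurent series in $z^{-1}$. Some divisor $A_V$ supported on the boundary is ample over $X\times\mathbb A^n$. So only finitely many curve classes and sectors occur, as in Section \ref{sec:pullback}. We choose the root orders after these discrete data are fixed. (Proposition \ref{prop-char} will show that the choice does not matter.)

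Restriction to the open set $\tX\times\TT$ defines a map $\kappa:\fH_V\to\fH_\tX$. Every stable map to $V$ lies in a fiber over $\mathbb A^n$, so
\begin{equation}\label{general-fiber}
\kappa\,\sH_VJ_V(\bt)=\sH_\tX J_\tX(\kappa\bt).
\end{equation}

\subsection{Fixed loci and invariant curves}

Over the interior of a stratum $Z$, the fiber of $W$ over $0\in\mathbb A^n$ is a bundle with fiber $(\PP^1)^{I(Z)}$. The torus acts on it through $(\CC^*)^{I(Z)}$. In $V$, the positive orthant of the fan of $(\PP^1)^{I(Z)}$ is subdivided by $\tilde\Sigma$. The negative coordinate rays correspond to the $Y_i$. This gives the following description.

Call a cone $\tau$ \emph{full} if $\dim\tau=|I(Z_\tau)|$. There is one fixed component $F_\tau$ for each full cone, and it is an iterated root gerbe over $Z_\tau$. Put $I=I(Z_\tau)$. The boundary divisors containing $F_\tau$ are the $P_i$ with $i\in I$, together with
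\[
Y_i\quad(i\notin I),\qquad\tD_j'\quad(j\in\tau).
\]
We call these last $n$ divisors the \emph{directions} at $F_\tau$. Their weights are linearly independent. The only other boundary divisors that can meet $F_\tau$ are the $P_i$ with $i\notin I$, which cut out $\partial Z_\tau$.

For each $s$ there is a unique $c$ with $s(c)=s$ supported on these $2n$ divisors, and $(F_\tau)_c$ is a gerbe over $(Z_\tau)_s$. So restriction to $F_\tau$ gives a map $\fH_V\to\fH_{Z_\tau}[\lambda]$, which we write as $f\mapsto f_\tau$. On $F_\tau$, the relations \eqref{relations} read
\begin{equation}\label{weights}
\begin{aligned}
v_{P_i}&=\lambda_i,&\quad\textstyle\sum_{j\in\tau}b_{ij}v_j&=u_i-\lambda_i&\quad&(i\in I),\\
v_{P_i}&=u_i,&v_{Y_i}&=\lambda_i-u_i&&(i\notin I).
\end{aligned}
\end{equation}
By the Bia{\l}ynicki-Birula decomposition, $H^*_\TT(V_c)$ is free over $\CC[\lambda]$. Hence $f$ is determined by the $f_\tau$.

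A \emph{wall} consists of a stratum $Z$ and a cone $\rho\subset\sigma_Z$ of $\tilde\Sigma$ of dimension $|I(Z)|-1$. It defines a bundle $E\to Z$ of stacky projective lines, cut out by the $P_i$ with $i\in I(Z)$, the $Y_i$ with $i\notin I(Z)$, and the $\tD_j'$ with $j\in\rho$. The fibers of these bundles are the complete invariant curves that are not fixed pointwise. The two fixed sections of $E$ are
\[
E\cap B_k=F_\tau|_Z,\qquad E\cap B_{k'}=F_{\tau'}|_Z,
\]
where $B_k$ and $B_{k'}$ are directions at $F_\tau$ and $F_{\tau'}$. Each end is of one of two kinds. Either $\tau$ is spanned by $\rho$ and one more ray $b_j$, and $B_k=\tD_j'$. Or $\tau=\rho$ lies in the $i$-th coordinate facet of $\sigma_Z$, and $B_k=Y_i$.

Fix $s$. Let $c,c'$ be the corresponding contact orders at the two ends. Let $v_l,v_l'$ be the corresponding values of the operators, restricted to $Z_s$. Both solve \eqref{relations}, and $v_k'=v_{k'}=0$. They involve $2n+1$ divisors in all. So the solutions of the homogeneous system form a line, spanned by the degrees $B_l\cdot e$ on a fiber $e$ of $E$. Therefore
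\begin{equation}\label{wall}
v_l'=v_l-\frac{B_l\cdot e}{B_k\cdot e}\,v_k,\qquad c_l'=c_l-\frac{B_l\cdot e}{B_k\cdot e}\,c_k .
\end{equation}
In particular, $v'_{k'}$ is a negative multiple of $v_k$, and $v_l'\equiv v_l$ modulo $v_k$. If $c_k<0$, then $c'_{k'}>0$ and $A_V(c')>A_V(c)$.

\subsection{Vertex and edge terms}\label{sec:vertex}

In this subsection we extend scalars from $\CC[\lambda]$ to $\CC(\lambda)$. Fix a full cone $\tau$. Let $\mathcal F$ be the fixed component over $F_\tau$ of the root stack of $V$. Let $J^{\on{tw}}_\tau$ be the series \eqref{J} for the theory of $\mathcal F$ twisted by the inverse equivariant Euler class of its normal bundle. The invariants and the pairing are normalized as in \eqref{invariants}, with a factor for every $B_k$.

We use two published results. The first concerns a gerbe of $r$-th roots of a line bundle. When the ages at the markings are compatible with the degree, its genus zero virtual class pushes forward to $1/r$ times that of the base \cite{AJT,TT}.

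The second is Tseng's quantum Riemann--Roch theorem \cite{Tse}, in the form of \cite[Theorem 4.1 and Section 4.2]{CCIT09} with $z$ replaced by $-z$. Let $M$ be a line bundle, and let $\mathbf c$ be the multiplicative class given by a polynomial $\mathbf c(x)\equiv1\pmod\fm$. Then there is $G\in z^{-1}\fm[x,z]$ with
\begin{equation}\label{qrr}
e^{G(x-z,z)}=\mathbf c(x)\,e^{G(x,z)}
\end{equation}
and the following property. The $(\mathbf c,M)$-twisted cone is obtained from the untwisted cone by multiplying each component on which $M$ has age $a\in[0,1)$ by $\exp G(c_1(M)-az,z)$.

\begin{lemma}\label{lem-vertex}
Let $\bt$ be a power series in $z$, supported in finitely many sectors, with $\bt\equiv0\pmod\fm$. Then
\[
\prod_{B_k\supset F_\tau,\ c_k<0}v_k\cdot J^{\on{tw}}_\tau(\bt)\in\cL_{Z_\tau}.
\]
\end{lemma}

\begin{proof}
The stack $\mathcal F$ is an iterated root gerbe over a root stack of $Z_\tau$. Its untwisted invariants and its pairing differ from those of the base by the same constant. So its untwisted cone is $\cL_{Z_\tau}$.

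The normal bundle is the sum of the roots $M_k=\cO(B_k)^{1/r_k}$ for $B_k\supset F_\tau$. Let $\chi_k\ne0$ be the weight of $B_k$, and put $w_k=1/\chi_k$. Suppose that $n_k$ markings have $c_k<0$. By \eqref{conservation} and Riemann--Roch, the index $\mathbf M_k$ of $M_k$ on the moduli space has rank $1-n_k$. Thus
\[
\frac{r_k^{n_k}}{e_\TT(\mathbf M_k)}=\frac{r_k}{\chi_k}\cdot\chi_k^{n_k}\,\mathbf c_k(\mathbf M_k),\qquad\mathbf c_k(x)=\frac1{1+r_kw_kx}.
\]
The twisted pairings are related in the same way. Hence $\prod_{c_k<0}\chi_k\cdot J^{\on{tw}}_\tau(\bt)$ lies on the cone twisted by the classes $\mathbf c_k$.

Put $\bar v_k=v_k-\chi_k$. By \eqref{weights}, it is a linear combination of the $u_i$. It remains to show that $\prod_{c_k<0}(1+w_k\bar v_k)$ maps this twisted cone into $\cL_{Z_\tau}$. Regard the $w_k$ as indeterminates. By \eqref{equation}, the assertion is a polynomial identity in the $w_k$. Its degree is bounded in terms of virtual dimensions, which do not depend on the root orders. So we may assume that the $w_k$ are nilpotent and add them to $\fm$.

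Now apply quantum Riemann--Roch, with the monomials $x^s$ inserted as in Section \ref{sec:givental}. The age of $M_k$ is $c_k/r_k$ if $c_k\ge0$, and $1+c_k/r_k$ if $c_k<0$. By \eqref{qrr}, the twisted cone is the image of $\cL_{Z_\tau}$ under
\[
\prod_{c_k<0}(1+w_k\bar v_k)^{-1}\cdot\prod_k\exp G_k(\bar v_k/r_k,z).
\]
The second product preserves $\cL_{Z_\tau}$ by Lemma \ref{lem-subst}.
\end{proof}

Consider a sector $s$ and a direction $B_k$ at $F_\tau$ with $c_k<0$. If $B_k=Y_i$, then $s_i>0$, so $(Z_\tau)_s$ lies over $D_i$. Hence, in all cases, each component of $(Z_\tau)_s$ lies under exactly one bundle $E$ with an end at $(F_\tau,B_k)$. We use the notation $\tau',c'$ of \eqref{wall} for its other end. A condition in square brackets stands for $1$ if it holds and $0$ otherwise.

\begin{lemma}\label{lem-edge}
Let $f=J_V(\bt)$. Then $f_\tau$ is a rational function of $z$, and
\[
f_\tau=J^{\on{tw}}_\tau\Big(\bt_\tau+\sum_k\frac{e_k}{v_k}\Big).
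\]
In each sector, $k$ runs over the directions with $c_k<0$, and
\begin{equation}\label{edge}
e_k=\Big(\prod_{B_l\supset E}v_l^{[c_l'<0]-[c_l<0]}\cdot f_{\tau'}\Big)\Big|_{z=B_k/c_k}.
\end{equation}
\end{lemma}

\begin{proof}
We apply virtual localization \cite{GP}. The graph sum is organized as in \cite[Section 6]{CCIT15} and \cite{JTY}; see \cite{Liu} for the factors at orbifold nodes. A fixed stable map is a tree whose vertices map to fixed components and whose edges cover fibers of the bundles $E$. Equation \eqref{conservation} assigns a contact order to each branch of each node. These orders range over a finite set, so for large roots they determine the sectors at the nodes.

Consider the trees in which the last marking lies on an edge, at the end $(F_\tau,B_k)$, and which contribute to the sector $c$. The marking has contact order $-c$. The other end of the edge is not on $B_k$. So the edge has degree $-c_k$ against $B_k$, which forces $c_k<0$, and its other end has contact order $c'$. Let $\psi$ be the cotangent class at the marking. Then $\psi=B_k/c_k$, and the cotangent class at the other end is $-\psi$. We collect three factors.

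\emph{The covers.} Let $d=-c_k/r_k$ be the degree of $M_k$ on the edge, and let $m$ be the order of the isotropy at the marking. Away from the other end, a cover is a map $\zeta\mapsto\zeta^{md}\xi$ from $[\mathbb A^1/\mu_m]$ to a fiber of $M_k$. So the covers with a trivialized marking form a $\mu_{md}$-gerbe over the sector. Forgetting the trivialization multiplies the degree by $m$. Together with the insertion at the marking, we get
\[
\frac1{d\,(z-\psi)}=\frac{r_k}{v_k}.
\]

\emph{The normal bundle.} The tangent bundle of $E$ contributes only the deformations along the base and the infinitesimal automorphism of the edge. Let $B_l\supset E$, and let $o,o'$ be the two ends of the edge. Comparing degrees and ages shows that the pullback of $M_l$ is
\[
\cO\big(-\tfrac{c_l}{r_l}\,o+\tfrac{c_l'}{r_l}\,o'\big)\otimes\Lambda,
\]
where $\Lambda$ comes from the moduli space. Restricting to $o$ gives $c_1(\Lambda)=(v_l/r_l)|_{z=\psi}$. This class has nonzero weight: either $B_l$ is another direction at $F_\tau$, or $B_l=P_i$ and $v_l|_{z=\psi}=\lambda_i$. Rounding down the divisor shows that the index of $M_l$ is $(1-[c_l>0]-[c_l'<0])\Lambda$. Restriction of the pushforward to the fixed component supplies one more factor $c_1(\Lambda)$ when $c_l=0$. In total, $B_l$ contributes
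\[
(v_l/r_l)^{[c_l'<0]-[c_l<0]}\big|_{z=\psi}.
\]

\emph{The rest of the tree.} The point $o'$ is a marking or a node, since $c'\neq0$. The sum over all possibilities, including the smoothing of the node, is the component in the sector $c'$ of the series of the root stack, restricted to $F_{\tau'}$ and evaluated at $z=\psi$. There is no pole at this value, because the edges contributing to that sector leave $F_{\tau'}$ in other directions.

The series of the root stack equals $\prod_{c_l<0}r_l\cdot f$ in the sector $c$. If $B_l$ does not contain $E$ and $l\ne k,k'$, then $c_l=c_l'$. So all powers of the root orders cancel, and these trees contribute $e_k/v_k$.

The remaining trees have the last marking on a vertex. The branches attached to that vertex are summed by the same computation, so they add $\sum_ke_k/v_k$ to the input of $J^{\on{tw}}_\tau$.
\end{proof}

\subsection{The equivariant cone}

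Let $\cC_V$ be the set of the elements $\sH_VJ_V(\bt)$ with $\bt\in\fH_V\otimes\fm[z]$.

\begin{proposition}\label{prop-char}
The set $\cC_V$ consists of the $h\in\fH_V\otimes R[z,z^{-1}]$ with the following two properties.
\begin{enumerate}
\item[(a)] For every full cone $\tau$, the element $h_\tau$ is a point of $\cC_{Z_\tau}$ over $R[\lambda]$.
\item[(b)] For every wall $(Z,\rho)$, we have $h_\tau|_Z\equiv h_{\tau'}|_Z$ modulo $v_k$ in each sector.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=J_V(\bt)$ and $h=\sH_Vf$. By Lemma \ref{lem-edge}, $f_\tau-\sum_ke_k/v_k$ is a Laurent polynomial in $z$. So each $h_\tau$, and hence $h$, is a Laurent polynomial. The expansion in $z^{-1}$ shows that the coefficients of $h$ lie in $\fH_V\otimes R$. By \eqref{weights}, the restriction of $\sH_V$ to $F_\tau$ is $\sH_{Z_\tau}$ times the product in Lemma \ref{lem-vertex}. That lemma therefore gives (a).

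For (b), suppose first that $c_k<0$. Evaluate $h_\tau$ at $z=B_k/c_k$. Only the term $e_k/v_k$ contributes. By \eqref{edge} and \eqref{wall}, the result is the value of $\prod_{c'_l<0}v_l'\cdot f_{\tau'}=h_{\tau'}$. Since $v_k$ is linear in $z$ with a nonzero constant leading coefficient, it divides the difference. The case $c_k>0$ follows by exchanging the two ends. If $c_k=0$, then $c=c'$ and $E_c$ is a bundle of projective lines over $Z_s$. The restrictions of any equivariant class to its two sections agree modulo $B_k=v_k$.

Conversely, let $h$ satisfy (a) and (b). Expand $\sH_V^{-1}h$ in $z^{-1}$, and put
\[
\bt=[\sH_V^{-1}h]_+-z,\qquad\delta=\sH_V^{-1}h-J_V(\bt).
\]
Then $[\delta]_+=0$, and we must show that $\delta=0$. By induction we may assume that $\fm^{\nu+1}=0$ and $\delta\equiv0\pmod{\fm^\nu}$. Both $h$ and $\sH_VJ_V(\bt)$ satisfy (a). By \eqref{lifting}, each component of $\delta_\tau$ is therefore a polynomial in $z$ divided by the product of the $v_k$ over the directions with $c_k<0$.

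If $\delta\ne0$, choose $c$ with $\delta_c\ne0$ and $A_V(c)$ maximal. Then $\delta_{c'}=0$ for each direction with $c_k<0$. By (b), the numerator vanishes at $z=B_k/c_k$. These values of $z$ have distinct weights. So $\delta_c$ restricts to a polynomial in $z$ on every fixed component. As $[\delta]_+=0$, we get $\delta_c=0$, a contradiction.
\end{proof}

\section{Relative quantum cohomology under log crepant morphisms}

\subsection{Restriction to strata}

For the $I$-functions of \cite{TY20b}, the following statement is a form of the quantum Lefschetz theorem. We need it for all points and without nefness.

\begin{proposition}\label{prop-restriction}
For strata $Z'\subset Z$, restriction maps $\cC_Z$ into $\cC_{Z'}$.
\end{proposition}

\begin{proof}
Insert the monomials $x_i^{s_i}$ for $i\in I(Z)$, as in Section \ref{sec:givental}, and work with the pair $(Z,\partial Z)$. Splitting the divisors $D_i\cap Z$ into connected components changes neither the root stacks nor the state spaces. So it suffices to treat restriction from $X$.

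Call $g\in\cC_X$ \emph{good} if $g|_Z\in\cC_Z$ for every stratum $Z$. We use Proposition \ref{prop-char} for $\pi=\on{id}$, so that $V=W$ and the fixed components are the strata. If $g$ is good, then the element $p^*g$ with components $p^*g_{s(c)}$ satisfies (a) and (b). So it lies in $\cC_W$.

Conversely, let $h\in\cC_W$, and let $h_Z(u)$ be the result of substituting $\lambda_i=u_i$ in its restriction to $Z$. By (a) and Lemma \ref{lem-subst}, $h_Z(u)\in\cC_Z$. If $i\notin I(Z)$ and $Z'$ is a component of $Z\cap D_i$, then $Z$ and $Z'$ are joined by a wall with $v_k=\lambda_i-u_i$. So (b) gives $h_Z(u)|_{Z'}=h_{Z'}(u)$. Hence $h_X(u)$ is good.

Now let $g\in\cC_X$ be arbitrary. By induction, assume that $\fm^{\nu+1}=0$ and that $g$ is good modulo $\fm^\nu$. Lift the point $p^*g$ of $\cC_W$ over $R/\fm^\nu$ to a point $h$ over $R$. Then $h_X(u)$ is good and congruent to $g$ modulo $\fm^\nu$. By \eqref{lifting}, $g-h_X(u)$ lies in $\fm^\nu\otimes T^0_X$. Its restriction to $Z$ lies in $\fm^\nu\otimes T^0_Z$. So $g$ is good, again by \eqref{lifting}.
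\end{proof}

\subsection{The Givental cones}

\begin{theorem}\label{thm-all}
Let $\pi:(\tX,\tD)\to(X,D)$ be a log crepant morphism. Then $\cC_\tX$ is the set of the elements $\bg(\tu)$, where $\bg$ runs over the piecewise polynomial families.
\end{theorem}

\begin{proof}
Let $\bg$ be a family. Define $h\in\fH_V\otimes R[z,z^{-1}]$ by the formula for $\bg(\tu)$, with $\tX,\tD_j,\pi,\tu_j$ replaced by $V,\tD_j',p,v_j$. The stratum of $(V,\sum\tD_j')$ attached to $\rho$ contains $F_\tau$ if $\rho$ is a face of $\tau$, and is disjoint from $F_\tau$ otherwise. So the self-intersection formula and \eqref{expansion} give
\[
h_\tau=g_\tau|_{y_j=v_j}.
\]
By \eqref{weights}, these $v_j$ are linear combinations of the $u_i-\lambda_i$. Hence (a) follows from Lemma \ref{lem-subst}. At a wall $(Z,\rho)$, both $h_\tau|_Z$ and $h_{\tau'}|_Z$ are congruent modulo $v_k$ to $(g_\rho|_Z)|_{y_j=v_j}$, by \eqref{wall}. This is (b). Thus $h\in\cC_V$, and \eqref{general-fiber} gives $\bg(\tu)=\kappa h\in\cC_\tX$.

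Conversely, let $\tilde g\in\cC_\tX$. By induction, assume that $\fm^{\nu+1}=0$ and that $\tilde g$ comes from a family over $R/\fm^\nu$. We lift this family to $R$, one cone at a time. Suppose that $g_\rho$ has been lifted for all proper faces $\rho$ of $\tau$. The terms with $\rho\ne\tau$ in \eqref{expansion} define an element over $R[y]/(\prod_{j\in\tau}y_j)$. Modulo each $y_j$, it lies on $\cC_{Z_\tau}$ by Proposition \ref{prop-restriction}. By \eqref{equation}, it then lies on $\cC_{Z_\tau}$ modulo $\prod_{j\in\tau}y_j$, so it has the form $\sH_{Z_\tau}J_{Z_\tau}(\bt)$. Lifting $\bt$ to $R[y]$, compatibly with the given $g_\tau$ modulo $\fm^\nu$, gives the lift of $g_\tau$.

We now have a family $\bg$ over $R$ with $\bg(\tu)\equiv\tilde g\pmod{\fm^\nu}$. By \eqref{lifting}, adding an element $\delta\in\fm^\nu\otimes T^0_{Z_\rho}$ to $g^\circ_\rho$ gives another family. This adds $\iota_\rho\delta$ to $\bg(\tu)$. By Lemma \ref{lem-span}, we can arrange that $\sH_\tX^{-1}\bg(\tu)$ and $\sH_\tX^{-1}\tilde g$ have the same polynomial part. Both lie on $\cL_\tX$, so they are equal.
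\end{proof}

\begin{theorem}\label{thm-main}
Let $\pi:(\tX,\tD)\to(X,D)$ be a log crepant morphism. Then $\pi^*$ is injective and preserves the pairing \eqref{pairing}, and
\[
\cC_X=(\pi^*)^{-1}(\cC_\tX).
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem-isometry}. Let $g\in\cC_X$. By Proposition \ref{prop-restriction}, the elements $g_\tau=g|_{Z_\tau}$ form a family. For this family $\bg(\tu)=\pi^*g$, so $\pi^*g\in\cC_\tX$. Applying this over the dual numbers gives $\pi^*T^0_X\subset T^0_\tX$.

Conversely, suppose that $\pi^*g\in\cC_\tX$. By injectivity, $g\equiv z\pmod\fm$. By induction, assume that $\fm^{\nu+1}=0$ and $g=g'+\delta$, with $g'\in\cC_X$ and $\delta\in\fm^\nu\cH_X$. By \eqref{lifting} for $\tX$, we have $\pi^*\delta\in\fm^\nu\otimes T^0_\tX$. Since $T^0_\tX$ is isotropic and contains $\pi^*T^0_X$, the element $\delta$ is symplectically orthogonal to $T^0_X$. But $T^0_X$ is its own orthogonal. So $\delta\in\fm^\nu\otimes T^0_X$, and $g\in\cC_X$.
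\end{proof}

\begin{remark}\label{rmk-roots}
In \cite{TY20c} the root orders satisfy coprimality conditions, and the theory with several divisors is written out for varieties. Our proofs do not depend on these points. For each divisor, fix any sequence of root orders tending to infinity. Regard \eqref{invariants} as the germ of a sequence, and tensor all coefficients with the ring of such germs. The arguments above apply unchanged if $P_i$ and $\tD'_j$ are given the orders of $D_i$ and $\tD_j$. Theorem \ref{thm-main}, for $\pi=\on{id}$ and two different choices of sequences, then shows that the numbers \eqref{invariants} stabilize.
\end{remark}

\subsection{Relative quantum D-modules}

The relative quantum D-module of $(X,D)$ has fiber $\fH_X\otimes R[z]$ and pairing $(f(-z),f'(z))$. Its connection is $\nabla_\alpha=\partial_\alpha+z^{-1}\alpha\star_t$, extended in the $z$-direction as in \cite[Section 2.5]{You}. Put
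\[
U=\sH_\tX^{-1}\,\pi^*\,\sH_X .
\]
By Theorem \ref{thm-main}, $UJ_X(t)$ lies on $\cL_\tX$. Let $\tilde t=\tilde t(t)$ be the parameter of its tangent space given by (G1). We call $t\mapsto\tilde t$ the \emph{mirror map}.

\begin{theorem}\label{thm-qdm}
The operator $\Phi=\tilde S_{\tilde t}^{-1}US_t$ is polynomial in $z$. It embeds the relative quantum D-module of $(X,D)$, with its pairing, as an orthogonal direct summand of the pullback of that of $(\tX,\tD)$ by the mirror map. Moreover,
\[
d\tilde t:(\fH_X\otimes R,\star_t)\to(\fH_\tX\otimes R,\star_{\tilde t})
\]
is an injective homomorphism of unital rings.
\end{theorem}

\begin{proof}
The linear map $U$ sends $\cL_X$ into $\cL_\tX$, so it sends tangent spaces into tangent spaces. By (G1), $\Phi$ is polynomial in $z$ and commutes with the $\nabla_\alpha$. The operator $S_t$ conjugates $\nabla_{z\partial_z}$ into $z\partial_z+\mu-c_1(T_X(-\log D))/z$. Here the grading operator $\mu$ gives a class of complex degree $a$ in the sector $s$ the weight $a+\#\{i:s_i<0\}-\frac12\dim X$, plus the age of $T_X(-\log D)$. The map $U$ preserves this grading, with $z$ of degree one, and commutes with $c_1(T_X(-\log D))$. So $\Phi$ also commutes with $\nabla_{z\partial_z}$.

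By (G1) and Lemma \ref{lem-isometry}, $\Phi$ preserves the pairing. It has an adjoint, built from the pushforwards along $\tX_\ts\to X_{b\ts}$. The adjoint is a left inverse, so the image of $\Phi$ is an orthogonal direct summand.

Put $\Phi_0=\Phi|_{z=0}$. Compatibility with $z\nabla_\alpha$ gives
\[
\Phi_0(\alpha\star_t\alpha')=d\tilde t(\alpha)\star_{\tilde t}\Phi_0(\alpha').
\]
The element $\Phi_0(1)$ is congruent to $1$ modulo $\fm$, so it is invertible. Hence $d\tilde t(\alpha)=\Phi_0(\alpha)\star_{\tilde t}\Phi_0(1)^{-1}$, and $d\tilde t$ is an injective unital homomorphism.
\end{proof}

\subsection{Examples}

\subsubsection{A stratum of codimension two}
Let $D=D_1+D_2$, and let $\tX$ be the blow-up of $D_1\cap D_2$, with boundary components $\tD_1,\tD_2,E$. Then
\begin{align*}
U[1]_{(1,0)}&=[1]_{(1,0,0)}+(\tD_2+z)^{-1}[1]_{(0,-1,1)},\\
U[1]_{(-1,-1)}&=(z+\tD_1+\tD_2+E)\,[1]_{(0,0,-1)}.
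\end{align*}
By the second formula, a term of order $z^{-1}$ in $J_X$ can contribute to the mirror map.

\subsubsection{A line and a conic}
Let $X=\PP^2$, and let $D_1$ and $D_2$ be a line and a conic that meet in two points. By the mirror theorem of \cite{TY20b},
\[
\sH_XJ_X(0)=z+z\sum_{d\ge1}\binom{2d}dQ^d\,[1]_{(-d,-2d)}.
\]
So the one-point invariant with contact order $(d,2d)$ at a chosen point of $D_1\cap D_2$ is $\frac1{2d^2}\binom{2d}d$.

Let $\tX$ be the blow-up of both points with weights $(1,2)$. Let $E$ be one of the exceptional curves, so that $E^2=-\frac12$. At the point below $E$, write $w^d=Q^d[1]_{(-d,-2d)}$ and define $q$ by $w=q/(1+q)^2$. We define a family by placing
\[
z\,(1-4w)^{-1/2}(1+q)^{-2y_E/z}
\]
on the cones that contain the ray of $E$, and likewise at the other point. On the remaining cones we place the restrictions of $\sH_XJ_X(0)$. Since $(1-4w)^{-1/2}\,d\log w=d\log q$, the component of $\bg(\tu)$ with contact order $-d$ along $E$ is
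\[
z\on{Res}_{q=0}\,q^{-d}(1+q)^{-2E/z}\,\frac{dq}q=-2E\,\frac{(-1)^{d-1}}d .
\]
Dividing by $E+dz$, we see that $\sH_\tX^{-1}\bg(\tu)=z+O(z^{-1})$. By Theorem \ref{thm-all}, it equals $J_\tX(0)$. So on $\tX$ the invariant becomes $(-1)^{d-1}/d^2$. This agrees with the multiple cover formula of \cite{GPS} for the tangent line to the conic.

\section{Birational maps}

\subsection{A common log crepant model}

\begin{corollary}\label{cor-maps}
Let $\pi_\pm:(\tX,\tD)\to(X_\pm,D_\pm)$ be log crepant morphisms. Then the Givental cones of $(X_+,D_+)$, $(\tX,\tD)$ and $(X_-,D_-)$ determine one another, given the maps on cohomology and curve classes between their strata.
\end{corollary}

\begin{proof}
By Theorems \ref{thm-all} and \ref{thm-main}, it suffices to show that $\cC_X$ determines the invariants of $(Z,\partial Z)$ for each stratum $Z$, with curve classes pushed forward to $X$. Restrict to $Z$ and forget the labels $s_i$ with $i\in I(Z)$. By Proposition \ref{prop-restriction}, this maps $\cC_X$ to the cone of $(Z,\partial Z)$. It is surjective on the spaces $T^0$, as the sectors with $s_i>0$ for all $i\in I(Z)$ show. By \eqref{lifting}, it is surjective on the cones.
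\end{proof}

\subsection{A flop with no common $H$-function}

Let $X_-$ be the blow-up of $\PP^1\times\PP^2$ at a point $(1,o)$, with exceptional plane $\Pi$. Let $\xi$ and $\eta$ be the hyperplane classes of the two factors. Let $D_1$ and $D_2$ be the fibers over $0$ and $\infty$. Choose two lines through $o$, and let $D_3$ and $D_4$ be the strict transforms of their products with $\PP^1$. Put $D_-=D_1+\dots+D_4$.

The stratum $C_-=D_3\cap D_4$ is the strict transform of $\PP^1\times\{o\}$, and its normal bundle is $\cO(-1)^{\oplus2}$. The variety $X_-$ is toric. The classes of its toric divisors are
\[
\xi,\quad\xi-\Pi,\quad\Pi,\quad\eta,\quad D_3,\quad D_4 .
\]
Its nef cone is spanned by $\xi$, $\eta$ and $\xi+\eta-\Pi$. The dual generators of the Mori cone are $C_-$, the strict transform $\ell'$ of a line through $o$ in the fiber over $1$, and a line $\ell\subset\Pi$.

So $C_-$ is extremal, and its flop $X_+$ is a smooth projective toric variety. The strict transform $D_+$ of $D_-$ has simple normal crossings, and the flopped curve $C_+$ is the intersection of the strict transforms of $D_1$ and $D_2$. The common blow-up $\tX$ has exceptional divisor $E=C_-\times C_+$. Both morphisms $\pi_\pm$ are blow-ups of strata, so they are log crepant.

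Every point of $\cC_{X_-}$ over the Novikov ring, with any formal parameters, specializes to a point over $\CC[\varepsilon]/(\varepsilon^2)$ with
\begin{equation}\label{specialization}
Q^\ell=\varepsilon,\qquad Q^{\ell'}=0,\qquad Q^{C_-}=q,
\end{equation}
where $q=0$. We allow any $q\in\CC$, in order to cover comparisons in which $Q^{C_-}$ is inverted. The sums stay finite because $D_1\cap D_2=\emptyset$.

\begin{theorem}\label{thm-flop}
For every $q\in\CC$ and every point $g$ of $\cC_{X_-}$ with coefficients \eqref{specialization}, the element $\pi_-^*g$ is not in the image of $\pi_+^*$.
\end{theorem}

\begin{proof}
Write $g=\sH_{X_-}J_{X_-}(\bt)$, and consider the sector $s=(0,0,-1,-1)$, whose stratum is $C_-$. Let $\on{pt}$ be the point class of $C_-$. We have
\[
(D_i\cdot\ell)_i=(0,0,1,1),\qquad(D_i\cdot C_-)_i=(1,1,-1,-1).
\]
A two-point invariant of class $kC_-$, with $k>0$, could contribute to the sector $s$ only through an input in the sector $s+k(1,1,-1,-1)$. That sector is zero, since $D_1\cap D_2=\emptyset$. So the only invariants that contribute are the one-point invariants of class $\ell$.

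Curves of class $\ell$ lie in $\Pi$, which is disjoint from $D_1$ and $D_2$. We may therefore compute on the toric stack obtained by taking roots along $D_3$ and $D_4$. In the $I$-function of the mirror theorem \cite{CCIT15}, normalized as in \eqref{invariants}, the coefficient of $Q^\ell$ is
\[
\frac{z\,\Pi}{(\xi-\Pi+z)(D_3+z)(D_4+z)}\Big|_{C_-}=\frac{\on{pt}}{z^2}.
\]
It has no polynomial part and $\ell$ is indecomposable, so it is also the coefficient of $Q^\ell$ in $J_{X_-}(0)$. Hence
\[
g_s=\varepsilon\on{pt}+(z-\on{pt})^2\,\bt_s(z).
\]
Give $z$ and $\on{pt}$ degree one. Then the part of $g_s$ of degree one is $\varepsilon\on{pt}$, for every $\bt$.

Now consider the sector of $\tX$ with contact order $-1$ along $E$ and $0$ along the other divisors. Its stratum is $C_-\times C_+$. The component of $\pi_-^*g$ in this sector is the pullback of $g_s$ from $C_-$. The component of any element in the image of $\pi_+^*$ is pulled back from $C_+$. The class $\on{pt}$ is not pulled back from $C_+$, which proves the theorem.
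\end{proof}

\begin{remark}
The varieties $X_\pm$ are related by one toric wall-crossing. The example differs from the setting of \cite[Theorem 1.1]{You} only in the boundary: the toric divisor $\Pi$ has been replaced by a second fiber over $\PP^1$.
\end{remark}

\end{document}
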